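\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\gr}{\mathrm{gr}^{\mathrm M}}
\newcommand{\fil}{\mathrm{fil}^{\mathrm M}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sL}{\mathsf L}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\D}{\mathrm D}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\renewcommand{\P}{\mathbb P}
\newcommand{\per}{{}^{\mathrm p}\!}
\newcommand{\kb}{{\overline k}}
\newcommand{\Kb}{{\overline K}}

\begin{document}

\title[Purity from multiplicity one]{Purity from multiplicity one for semistable Lefschetz pencils}
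\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Esnault and Kerz on the weights of the degenerate Picard-Lefschetz sheaf of a semistable Lefschetz pencil. We first prove multiplicity one, by counting vanishing cycles, and then deduce purity from Verdier duality. The proof uses no explicit description of the monodromy filtration on nearby cycles, no monodromy spectral sequence and no global Picard-Lefschetz theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A Lefschetz pencil turns questions about the cohomology of a projective variety into questions about a sheaf on the projective line. Deligne's first proof of the Weil conjectures~\cite{Del74} proceeds in this way. Over a discrete valuation ring, such pencils were studied by Jannsen--Saito~\cite{JS12} for good reduction and by Esnault--Kerz~\cite{EK} for semistable reduction.

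Granting the monodromy-weight conjecture in smaller dimensions, Esnault and Kerz determine the weights of the nearby cycles of the Picard-Lefschetz sheaf. This is how they reduce the monodromy-weight conjecture to their arithmetic Kashiwara conjecture on $\P^1$. Zurbuchen~\cite{Zur26} has since proved the latter for geometric traits of equal characteristic. The purpose of this note is to simplify the determination of the weights in mixed characteristic.

\subsection{Cohomology of semistable Lefschetz pencils}

Let $\sO$ be a henselian discrete valuation ring with fraction field $K$ of characteristic zero and finite residue field $k$ of odd characteristic. Let $\Lambda=\overline{\mathbb Q}_\ell$ with $\ell$ invertible in $k$. Consider a projective, strictly semistable $\sO$-scheme $X$ of relative dimension $n$ and a semistable Lefschetz pencil $\phi\colon\tilde X\to\P^1_\sO$, see Section~\ref{sec:geo}. The perverse sheaves
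\[
\Psi=R\Psi_{\tilde X/\sO}(\Lambda)[n],\qquad \sL^i=\per R^i\phi_{k,*}\Psi
\]
carry a nilpotent operator $N$, and hence a monodromy filtration $\fil$. Since nearby cycles are t-exact and commute with proper direct images, $\sL^0$ is the sheaf of nearby cycles of the Picard-Lefschetz sheaf of $\phi_K$. It is called $\sL_k$ in~\cite{EK}.

A perverse sheaf or a Galois module with such an operator is \emph{mw pure of weight $w$} if its $a$-th monodromy graded piece is pure of weight $w+a$ for every $a$. We write $(\mathbf{mw})_{n-1}$ for the following hypothesis: $H^j(Y_\Kb,\Lambda)$ is mw pure of weight $j$ for every $j$ and every projective semistable $\sO$-scheme $Y$ of relative dimension less than $n$.

The following is the main cohomological theorem of Esnault--Kerz, \cite[Theorems~1.2 and~9.4]{EK}.

\begin{thm}[see Theorem~\ref{thm:body}]\label{thm:main}
Under $(\mathbf{mw})_{n-1}$ the following hold for all $a,i\in\Z$.
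\begin{itemize}
\item[(1)] $\gr_a\sL^i$ is pure of weight $n+i+a$, and hence geometrically semisimple.
\item[(2)] The non-constant part of $\gr_a\sL^0_\kb$ is a direct sum of pairwise non-isomorphic irreducible perverse sheaves.
\item[(3)] $\Psi$ has the monodromy property for $\phi_k$, that is, $\fil_a\sL^i$ is the image of $\per R^i\phi_{k,*}(\fil_a\Psi)\to\sL^i$.
\end{itemize}
\end{thm}

\subsection{Method}

The proof in~\cite{EK} starts from the description of $\gr_a\Psi$ by Rapoport--Zink~\cite{RZ82} and T.~Saito~\cite{Sai03}, which is developed in \cite[Section~8]{EK}. It analyzes the resulting spectral sequence by means of the global structure theorem for the Lefschetz pencil on each stratum \cite[Theorem~6.1]{EK}, and of a base change theorem for stratified morphisms \cite[Proposition~3.10]{EK}.

We use none of these, and we prove (2) before (1). All we need to know about $N$ on $\Psi$ is that its kernel is the constant sheaf. It follows that $\gr_a\sL^0$ has at most one vanishing cycle at each point of $\P^1_\kb$. So a non-constant constituent is the only one which is singular at some point, and this gives (2). Now $\gr_a\sL^0$ is self-dual up to the twist $(n+a)$. Duality has to fix a constituent which is singled out in this way, and this forces its weight to be $n+a$. The weights of the constant constituents are read off from one fiber.

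Two ideas are taken from~\cite{EK}: testing the constant part on a non-critical fiber, and using that different strata have different critical values. The results of Section~\ref{sec:nearby} on $\Psi$ are known from \cite{RZ82} and \cite{Sai03}, see also~\cite{Boy25}, and we include their short proofs. Our duality lemma is a variant of the familiar remark that a self-dual Weil-Deligne representation with a single Jordan block is pure. Deligne also uses duality to center the weights in \cite[1.8.4]{Del80}.

\subsection{Content}

Section~\ref{sec:geo} contains the definitions and one smoothness lemma. The duality lemma is proved in Section~\ref{sec:mon}. It is applied to $\Psi$ in Section~\ref{sec:nearby} and to $\sL^0$ in Section~\ref{sec:coh}, where Theorem~\ref{thm:main} is proved.

Section~\ref{sec:crit} is not needed for Theorem~\ref{thm:main}. It gives a short proof of the geometric theorem \cite[Theorem~1.1]{EK}. We do not discuss the tameness theorem \cite[Theorem~1.3]{EK}.

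\subsection*{Notation}

We fix a uniformizer $\pi$ of $\sO$. A \emph{constituent} of a perverse sheaf is a Jordan-H\"older factor, and $\D$ is Verdier duality. In Sections~\ref{sec:geo} and~\ref{sec:crit} the field $k$ may be any perfect field of characteristic $\ne2$.

\section{Geometry of semistable Lefschetz pencils}\label{sec:geo}

\subsection{Critical points}

Let $X$ be \emph{semistable} of relative dimension $n$. This means that $X$ is regular, separated, flat and of finite type over $\sO$, and that $X_k$ is a reduced simple normal crossings divisor of dimension $n$. For a non-empty set $I$ of irreducible components of $X_k$ let $X_I$ be their intersection, which is smooth of dimension $n+1-\#I$. A \emph{closed stratum} is a connected component of some $X_I$. We write $W_y$ for the smallest closed stratum through a closed point $y$, and we use the same terms over $\kb$.

Let $\phi\colon X\to\P^1_\sO$ be an $\sO$-morphism. A closed point $y\in X_k$ is \emph{critical} if $\phi|_{W_y}$ is not smooth at $y$. If $y$ is not critical, then $\phi|_W$ is smooth at $y$ for every closed stratum $W\ni y$. We consider the following condition, which says that $\phi_k$ is a stratified Morse function with distinct critical values.

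\begin{itemize}
\item[(M)] Each geometric fiber of $\phi_k$ contains at most one critical point. If $y$ is critical, then either $W_y$ is a point or $\phi|_{W_y}$ has a non-degenerate quadratic singularity at $y$. Moreover, $\phi|_W$ is smooth at $y$ for every closed stratum $W\ne W_y$ through $y$.
\end{itemize}
Under (M) the critical points are isolated on each closed stratum, so they are finite in number.

For $X$ projective, a pencil of hypersurfaces over $\sO$ with base $A$ is a \emph{semistable Lefschetz pencil} \cite[Definitions~5.1 and~5.3]{EK} if $A$ is transversal to the strata of $X_k$, the pencil map satisfies (M) on $X_k\setminus A$, and the pencil is Lefschetz on $X_K$. We shall not need the last condition.

\subsection{Local product structure}

Near a closed point $y\in X_k$ choose equations $t_0,\dots,t_m$ for the components of $X_k$ through $y$, normalized by $t_0\cdots t_m=\pi$. They define a morphism $t$ to
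\[
B=\Spec\sO[T_0,\dots,T_m]/(T_0\cdots T_m-\pi).
\]

\begin{lem}\label{lem:product}
Let $h$ be an $\sO$-morphism from a neighborhood of $y$ to a smooth $\sO$-scheme $Z$. If $h|_{W_y}\colon W_y\to Z_k$ is smooth at $y$, then $(t,h)\colon X\to B\times_\sO Z$ is smooth at $y$.
\end{lem}

\begin{proof}
The $T_i$, together with lifts of regular parameters of $Z_k$ at $h(y)$, form a regular system of parameters of $B\times_\sO Z$ at the image of $y$. By assumption their pullbacks are part of a regular system of parameters of $X$ at $y$. So $(t,h)$ is flat at $y$ with regular fiber. The residue fields are perfect, so it is smooth.
\end{proof}

\begin{cor}\label{cor:pencil}
For a semistable Lefschetz pencil, $\tilde X=\mathrm{Bl}_{A\cap X}(X)$ is semistable and $\phi\colon\tilde X\to\P^1_\sO$ satisfies \textup{(M)}.
\end{cor}

\begin{proof}
At $y\in A\cap X_k$ apply Lemma~\ref{lem:product} to the map $h$ to $\A^2_\sO$ given by local equations of two generators of the pencil. Over a neighborhood of $y$, the scheme $\tilde X$ is the pullback of $B\times\mathrm{Bl}_0(\A^2_\sO)$, so it is smooth over $B\times\P^1_\sO$. Hence it is semistable and has no critical point over $A$.
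\end{proof}

\section{Monodromy filtration and duality}\label{sec:mon}

\subsection{Reminder on weights}

We use the following facts about perverse sheaves on $k$-schemes of finite type, see \cite[Section~6.2]{Del80} and \cite[5.1, 5.3.1, 5.3.4, 5.3.8, 5.4.1]{BBD}.
\begin{itemize}
\item[(W1)] Mixed perverse sheaves are stable under subquotients, extensions and $\per R^if_*$. An irreducible one is pure. A perverse sheaf is pure of weight $w$ if and only if all its constituents are, and then it is geometrically semisimple.
\item[(W2)] Let $\sS$ be pure of weight $w$. Then $\D\sS$ and $\sS(1)$ are pure of weights $-w$ and $w-2$, and $\per R^if_*\sS$ is pure of weight $w+i$ for $f$ proper.
\item[(W3)] For $\mathsf E$ lisse on a smooth scheme of dimension $d$, the perverse sheaf $\mathsf E[d]$ is pure of weight $w$ if and only if $\mathsf E$ is pointwise pure of weight $w-d$.
\end{itemize}

\subsection{Purity from multiplicity one}

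Let $\sF$ be a perverse sheaf with a nilpotent operator $N\colon\sF\to\sF(-1)$. Its monodromy filtration is the unique finite increasing filtration such that $N(\fil_a\sF)\subset\fil_{a-2}\sF(-1)$ for all $a$ and $N^a\colon\gr_a\sF\to\gr_{-a}\sF(-a)$ is an isomorphism for all $a\ge0$ \cite[1.6.1]{Del80}. By uniqueness it commutes with exact functors and does not change when $N$ is replaced by $-N$. For the same reason $\D\gr_a\sF=\gr_{-a}\D\sF$.

\begin{lem}\label{lem:count}
Every constituent of $\sF$ is a Tate twist of a constituent of $\ker N$. The multiplicity of an irreducible perverse sheaf in $\gr_a\sF_\kb$ is at most its multiplicity in $(\ker N)_\kb$.
\end{lem}

\begin{proof}
The map $N^j$ embeds $\ker N^{j+1}/\ker N^j$ into $(\ker N)(-j)$, which gives the first claim. As $N$ maps $\fil_a$ to $\fil_{a-2}$, multiplicities over $\kb$ satisfy
\[
[\ker N]\ \ge\ [\fil_a\sF]-[\fil_{a-2}\sF]\ \ge\ [\gr_a\sF].\qedhere
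\]
\end{proof}

Call $(\sF,N)$ \emph{self-dual of weight $w$} if there is an isomorphism $\D\sF\cong\sF(w)$ taking the transpose of $N$ to $-N$. In this case
\begin{equation}\label{eq:dual}
\D\gr_a\sF\cong(\gr_{-a}\sF)(w)\cong(\gr_a\sF)(w+a).
\end{equation}

\begin{lem}[Duality lemma]\label{lem:dual}
Let $(\sF,N)$ be mixed and self-dual of weight $w$, and let $\sS$ be a constituent of $\gr_a\sF$. Suppose that $\sS_\kb$ has a constituent $\sT$ with $\D\sT\cong\sT$ which occurs only once in $\gr_a\sF_\kb$. Then $\sS$ is pure of weight $w+a$.
\end{lem}

\begin{proof}
By \eqref{eq:dual}, $\sS'=(\D\sS)(-w-a)$ is also a constituent of $\gr_a\sF$. Both $\sS_\kb$ and $\sS'_\kb$ contain $\sT$, so $\sS\cong\sS'$. By (W1), $\sS$ is pure of some weight $v$, and then $\sS'$ has weight $2(w+a)-v$. Hence $v=w+a$.
\end{proof}

\section{Nearby cycles of a semistable scheme}\label{sec:nearby}

\subsection{Reminder on nearby cycles}

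Let $X$ be semistable of relative dimension $n$, with fibers $\iota\colon X_k\to X$ and $j\colon X_K\to X$. Put $\Psi=R\Psi_{X/\sO}(\Lambda)[n]$. We use three classical facts.
\begin{itemize}
\item[(N1)] The functor $R\Psi$ is t-exact. It commutes with proper direct images, smooth pullbacks and Verdier duality, compatibly with the Galois action. See \cite[Expos\'e~XIII]{SGA7} and \cite[4.2, 4.5]{Ill94}.
\item[(N2)] Inertia acts on $\Psi$ unipotently, through its quotient $\Z_\ell(1)$. See \cite[Expos\'e~I]{SGA7} and \cite[Satz~2.23]{RZ82}.
\item[(N3)] We have $j_*\Lambda=\Lambda$, and $\iota^*R^qj_*\Lambda\cong\bigoplus_{\#I=q}\Lambda_{X_I}(-q)$ for $q\ge1$. This is the usual consequence of absolute purity, see \cite[Abschnitt~2]{RZ82} and \cite{Fuj02}.
\end{itemize}
A lift of Frobenius to $\mathrm{Gal}(\Kb/K)$ makes $\Psi$ a perverse sheaf on $X_k$, and we fix one. The monodromy graded pieces do not depend on it, since inertia acts trivially on them. The logarithm of the inertia action is $N\colon\Psi\to\Psi(-1)$. As $\D(\Lambda[n])=\Lambda(n)[n]$ on $X_K$, (N1) shows that $(\Psi,N)$ is self-dual of weight $n$.

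\subsection{The kernel of monodromy}

\begin{prop}\label{prop:ker}
We have $\ker N=\Lambda_{X_k}[n]$. Its constituents, over $k$ as well as over $\kb$, are the sheaves $\Lambda_W[\dim W]$ for the closed strata $W$, and each occurs once.
\end{prop}

\begin{proof}
Consider the Mayer-Vietoris resolution
\[
0\to\Lambda_{X_k}\to\bigoplus_{\#I=1}\Lambda_{X_I}\to\bigoplus_{\#I=2}\Lambda_{X_I}\to\cdots.
\]
It exhibits $\Lambda_{X_k}[n]$ as a successive extension of the perverse sheaves $\Lambda_{X_I}[\dim X_I]$. So it is perverse with the stated constituents.

The canonical map $\Lambda_{X_k}[n]\to\Psi$ is Galois equivariant, so it lands in $\ker N$. To see that it is an isomorphism onto $\ker N$ we may pass to the strict henselization of $\sO$. Let $\tau$ generate $\Z_\ell(1)$. Taking derived inertia invariants gives an exact triangle
\[
\iota^*Rj_*\Lambda[n]\to\Psi\xrightarrow{\tau-1}\Psi\to,
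\]
so $\ker N=\ker(\tau-1)=\per H^0(\iota^*Rj_*\Lambda[n])$. For $q\ge1$ the complex $\iota^*R^qj_*\Lambda[n-q]$ lies in perverse degree $1$, by (N3) and because $\dim X_I=n+1-q$ when $\#I=q$. So only $q=0$ contributes to $\per H^0$, and it contributes $\Lambda_{X_k}[n]$.
\end{proof}

\begin{cor}\label{cor:psi}
The constituents of $\gr_a\Psi_\kb$ are of the form $\Lambda_W[\dim W]$, and each occurs at most once. The sheaf $\Psi$ is mixed and mw pure of weight $n$.
\end{cor}

\begin{proof}
The first claim and mixedness follow from Proposition~\ref{prop:ker} and Lemma~\ref{lem:count}. Each $\Lambda_W[\dim W]$ is self-dual over $\kb$, so Lemma~\ref{lem:dual} applies to every constituent of $\gr_a\Psi$.
\end{proof}

\section{Cohomology of semistable Lefschetz pencils}\label{sec:coh}

In this section $X$ is proper and semistable of relative dimension $n$, and $\phi\colon X\to\P^1_\sO$ is any morphism satisfying (M). The sheaves $\sL^i=\per R^i\phi_{k,*}\Psi$ are mixed by Corollary~\ref{cor:psi} and (W1). Since $R\phi_{k,*}$ commutes with $\D$, the pair $(\sL^0,N)$ is self-dual of weight $n$.

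\subsection{Counting vanishing cycles}

Let $z\in\P^1(\kb)$, and let $\overline\eta$ be a geometric generic point of the henselization at $z$. For a complex $\sG$ on $\P^1_\kb$ put
\[
\Phi_z(\sG)=\mathrm{cone}(\sG_z\to\sG_{\overline\eta})[-1].
\]
An irreducible perverse sheaf on $\P^1_\kb$ is either a skyscraper or the shifted direct image of a lisse sheaf on a dense open subset. In both cases $\Phi_z$ is concentrated in degree $0$. So $\Phi_z$ is t-exact. A perverse sheaf $\sG$ is lisse near $z$ if and only if $\Phi_z(\sG)=0$.

\begin{prop}\label{prop:count}
We have $\dim\Phi_z(\gr_a\sL^0)\le1$ for all $a$ and $z$. Moreover, $\Phi_z(\sL^i)=0$ if $i\ne0$ or if $z$ is not a critical value.
\end{prop}

\begin{proof}
Work over $\kb$ and put $V(\sF)=\Phi_z(R\phi_*\sF)$. Let $W$ be a closed stratum. If $\phi|_W$ is smooth along the fiber over $z$, then $V(\Lambda_W[\dim W])=0$. By (M) the only other case is that $W=W_y$ for the unique critical point $y$ over $z$, and then $y$ is the only non-smooth point of $\phi|_W$ in this fiber. In that case $V(\Lambda_W[\dim W])$ is one-dimensional and lies in degree $0$. This is clear if $W$ is a point. Otherwise it is the statement that the vanishing cycles of a non-degenerate quadratic singularity have rank one and lie in the middle degree \cite[Expos\'e~XV, 3.1.2]{SGA7}.

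Consider the category of perverse sheaves whose constituents are all of the form $\Lambda_W[\dim W]$. By d\'evissage, $V$ is an exact functor from this category to vector spaces. It is zero if $z$ is not a critical value. Otherwise $\dim V(\sF)$ is the multiplicity of $\Lambda_{W_y}[\dim W_y]$ in $\sF$.

By Corollary~\ref{cor:psi} this category contains $\Psi$. As $\Phi_z(\sL^i)=H^iV(\Psi)$, we get the second claim. Exact functors commute with the monodromy filtration, so
\[
\Phi_z(\gr_a\sL^0)=\gr_aV(\Psi)=V(\gr_a\Psi).
\]
The right side has dimension at most one by Corollary~\ref{cor:psi}.
\end{proof}

\subsection{A non-critical fiber}

Fix a closed point $x\in\P^1_k$ which is not a critical value. Let $\sO'$ be the unramified extension of $\sO$ with residue field $k(x)$. Lift $x$ to a morphism $\Spec\sO'\to\P^1_\sO$, and let $Y$ be the pullback of $X$, regarded as an $\sO$-scheme. For a perverse sheaf $\sG$ which is lisse near $x$, put
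\[
e(\sG)=\bigoplus_{z\in\P^1(\kb),\ z\mapsto x}\mathcal H^{-1}(\sG)_z.
\]
This is an exact functor to $\mathrm{Gal}(\kb/k)$-modules. By (W3) it takes sheaves of weight $w$ to modules of weight $w-1$. By Proposition~\ref{prop:count} it is defined on all subquotients of the $\sL^i$.

\begin{lem}\label{lem:fiber}
The scheme $Y$ is semistable of relative dimension $n-1$. There are isomorphisms $e(\sL^i)\cong H^{n+i-1}(Y_\Kb,\Lambda)$ compatible with $N$ and Frobenius.
\end{lem}

\begin{proof}
At each closed point of $Y_k$ the map $(t,\phi)\colon X\to B\times\P^1_\sO$ is smooth by Lemma~\ref{lem:product}. So $X$ and $Y$ are both smooth over $B$ there. As $Y$ is proper over $\sO$, it follows that $Y$ is semistable. By smooth base change, the nearby cycles of both $X$ and $Y$ are locally pulled back from $B$. Hence the base change map $\Psi|_{Y_k}\to R\Psi_{Y/\sO}(\Lambda)[n]$ is an isomorphism, and proper base change gives
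\[
H^{n+i-1}(Y_\Kb,\Lambda)=\bigoplus_{z\mapsto x}\mathcal H^{i-1}(R\phi_{k,*}\Psi)_z.
\]
The right side is $e(\sL^i)$, because all the perverse cohomology sheaves of $R\phi_{k,*}\Psi$ are lisse near $x$.
\end{proof}

\subsection{Main theorem}

The next statement involves no conjecture. It shows exactly how much of $(\mathbf{mw})_{n-1}$ is needed.

\begin{thm}\label{thm:body}
For all $a,i\in\Z$ the following hold.
\begin{itemize}
\item[(i)] For $i\ne0$ the sheaf $\sL^i_\kb$ is constant. Every non-constant constituent of $\gr_a\sL^0_\kb$ occurs only once.
\item[(ii)] Every constituent of $\gr_a\sL^0$ which is not geometrically constant is pure of weight $n+a$.
\item[(iii)] $\sL^i$ is mw pure of weight $n+i$ if and only if $H^{n+i-1}(Y_\Kb,\Lambda)$ is mw pure of weight $n+i-1$.
\item[(iv)] If the conditions in \textup{(iii)} hold, then $\fil_a\sL^i$ is the image of $\per R^i\phi_{k,*}(\fil_a\Psi)$.
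\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:pencil} we may apply Theorem~\ref{thm:body} to $\tilde X$. The scheme $Y$ is then projective and semistable of relative dimension $n-1$, so $(\mathbf{mw})_{n-1}$ applies to it. Now (1) follows from (iii) and (W1), (2) follows from (1) and (i), and (3) is (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:body}]
(i) A lisse sheaf on $\P^1_\kb$ is constant, so the first claim follows from Proposition~\ref{prop:count}. For the same reason, a non-constant constituent $\sT$ of $\gr_a\sL^0_\kb$ has $\Phi_z(\sT)\ne0$ for some $z$. Since $\dim\Phi_z(\gr_a\sL^0)\le1$, the sheaf $\sT$ occurs once, and it is the only constituent which is not lisse near $z$.

(ii) Let $\sS$ be such a constituent. An extension of lisse sheaves is lisse, so $\sS_\kb$ has a non-constant constituent $\sT$. Choose $z$ as in (i). By \eqref{eq:dual}, $\D\sT$ is again a constituent of $\gr_a\sL^0_\kb$, and it is not lisse near $z$. Hence $\D\sT\cong\sT$, and Lemma~\ref{lem:dual} applies.

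(iii) Lemma~\ref{lem:fiber} gives $e(\gr_a\sL^i)\cong\gr_aH^{n+i-1}(Y_\Kb,\Lambda)$, which proves ``only if''. For the converse let $\sS$ be a constituent of $\gr_a\sL^i$. It is pure of some weight $v$. If it is not geometrically constant, then $i=0$ and $v=n+a$ by (i) and (ii). Otherwise $e(\sS)$ is a non-zero subquotient of $\gr_aH^{n+i-1}(Y_\Kb,\Lambda)$ of weight $v-1$, so $v=n+i+a$.

(iv) Let $\mathsf J\subset\sL^i$ be the image. It is a quotient of $\per R^i\phi_{k,*}(\fil_a\Psi)$, while $\sL^i/\mathsf J$ embeds in $\per R^i\phi_{k,*}(\Psi/\fil_a\Psi)$. By Corollary~\ref{cor:psi} and (W2), the constituents of $\mathsf J$ have weights $\le n+i+a$ and those of $\sL^i/\mathsf J$ have weights $>n+i+a$. Only one subobject of $\sL^i$ has these two properties, and by assumption $\fil_a\sL^i$ has them.
\end{proof}

\section{The critical locus}\label{sec:crit}

The geometric theorem of~\cite{EK} is proved there with a semistable Morse lemma and Weierstrass preparation. With logarithmic differentials it becomes a first-order computation. Recall that $k$ is now any perfect field of characteristic $\ne2$.

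\begin{thm}\label{thm:crit}
Let $X$ be proper and semistable of relative dimension $n$, and let $\phi\colon X\to\P^1_\sO$ satisfy \textup{(M)}.
\begin{itemize}
\item[(i)] The critical points of $\phi_k$ and $\phi_K$ form a closed subset $S$. With its reduced structure, $S$ is a disjoint union of traits finite over $\sO$, one through each critical point $y$ of $\phi_k$. The ramification index at $y$ is the number of components of $X_k$ through $y$.
\item[(ii)] The critical points of $\phi_K$ are non-degenerate.
\item[(iii)] If $\mathrm{ch}(k)=0$ or $\mathrm{ch}(k)>n+1$, then $\phi|_S$ is a closed immersion. In particular each geometric fiber of $\phi_K$ contains at most one critical point.
\end{itemize}
\end{thm}

For a pencil, the proof of Corollary~\ref{cor:pencil} also shows that $A_K$ is transversal to $X_K$. So Theorem~\ref{thm:crit} contains \cite[Theorem~1.1]{EK}.

\begin{proof}
Define $S$ as the zero scheme of $\phi^*\Omega^1_{\P^1_\sO/\sO}\to\Omega^1_{X/\sO}(\log X_k)$. Its generic fiber is the critical scheme of $\phi_K$. We compute $S$ at a closed point $y\in X_k$, and for this we may pass to the strict henselization of $\sO$.

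Complete $t_0,\dots,t_m$ to a regular system of parameters by $z_1,\dots,z_{n-m}$. These are \'etale coordinates by Lemma~\ref{lem:product}. Let $\m$ be the maximal ideal of $\sO_{X,y}$, and let $f$ be the pullback of a coordinate on $\P^1_\sO$ which vanishes at $\phi(y)$. Then $S$ is defined by the $n$ functions
\[
\theta_if=(t_i\partial_{t_i}-t_0\partial_{t_0})f\quad(1\le i\le m),\qquad \partial_{z_j}f\quad(1\le j\le n-m).
\]
If $y$ is not critical, some $\partial_{z_j}f$ is a unit, so $y\notin S$. If $y$ is critical, then
\[
f\equiv c_0t_0+\dots+c_mt_m+Q(z)\mod (t)\m+\m^3,
\]
with $c_i\in\sO$ and $Q$ a quadratic form over $\sO$. By (M), $Q$ is non-degenerate, and for $m\ge1$ the $c_i$ are units. We obtain
\[
\theta_if\equiv c_it_i-c_0t_0\mod\m^2,\qquad \partial_{z_j}f\equiv\partial_{z_j}Q\mod(t)+\m^2.
\]
So the $n$ equations and $t_0$ form a regular system of parameters. Hence $\sO_{S,y}$ is a discrete valuation ring with uniformizer $t_0$. In this ring $c_it_i\equiv c_0t_0$ modulo $t_0^2$. Therefore $\pi=t_0\cdots t_m$ has valuation $m+1$, and $f\equiv(m+1)c_0t_0$ modulo $t_0^2$.

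Thus the proper $\sO$-scheme $S$ is regular, finite and flat, and (i) follows because $\sO$ is henselian. The scheme $S_K$ is reduced, hence \'etale over $K$, which says that the Hessians are non-degenerate. This is (ii). Under the assumption of (iii), the maximal ideal of $\sO_{S,y}$ is generated by $\pi$ if $m=0$ and by $f$ if $m\ge1$. So the finite morphism $\phi|_S$ is unramified. By (M) it is injective on geometric points of the special fiber. Hence it is a closed immersion on the special fiber, and by Nakayama's lemma it is a closed immersion.
\end{proof}

\end{document}
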